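\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{claim}{Claim}

\numberwithin{equation}{section}

\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Rates of approximate differentiability and doubling]{Rates of approximate differentiability and doubling in metric measure spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that invariant approximate differentiability of Lipschitz functions at a given rate forces the measure to be pointwise doubling if and only if the rate satisfies the Dini condition. For slower rates we find the sharp bound on the failure of doubling. Without invariance no rate suffices, and doubling can fail arbitrarily badly on all small scales. This strengthens the results of Bate and Speight and answers both of the questions they left open.
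\end{abstract}

\maketitle

\section{Basic definitions}

Throughout, $\mu$ is a locally finite Borel measure on a complete separable metric space $(X,d)$, and balls are open. Pointwise statements concern points in the support of $\mu$ and radii so small that the balls involved have finite measure. For $C>1$ put
\[D_C(x,r)=\frac{\mu(B(x,Cr))}{\mu(B(x,r))}.\]
The measure is \emph{pointwise doubling} at $x$ if $D_2(x,r)$ stays bounded as $r\downarrow0$. The space is \emph{metrically doubling} if every ball is covered by a bounded number of balls of half the radius. We first attach a rate to the notion of approximate differentiability.

\begin{definition}
A \emph{gauge} is a nondecreasing function $\omega\colon(0,\infty)\to(0,1]$. It is \emph{Dini} if $\int_0^1\omega(r)\,dr/r<\infty$. Equivalently, $\sum_k\omega(cq^k)<\infty$ for one, and then every, choice of $c>0$ and $0<q<1$.

Consider, for a Borel set $E\subset X$, the condition
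\begin{equation}\label{eq:thin}
\lim_{r\downarrow0}\frac{\mu(E\cap B(x,Cr))}{\omega(r)\,\mu(B(x,r))}=0.
\end{equation}
We call $E$ \emph{$\omega$-thin} at $x$ if this holds for $C=1$, and \emph{invariantly $\omega$-thin} at $x$ if it holds for every $C\geq1$. The second notion is unaffected by a biLipschitz change of metric.
\end{definition}

\begin{definition}
A \emph{chart} $(U,\varphi)$ consists of a Borel set $U\subset X$ and a Lipschitz map $\varphi$ from $X$ into a Banach space $V$ with separable dual. A function $f\colon X\to\mathbb R$ is \emph{(invariantly) $\omega$-differentiable} at $x\in U$, with derivative $\xi\in V^*$, if for every $\varepsilon>0$ the set
\[\{y: |f(y)-f(x)-\xi(\varphi(y)-\varphi(x))|>\varepsilon d(x,y)\}\]
is (invariantly) $\omega$-thin at $x$.

We call $(X,d,\mu)$ an \emph{(invariant) $\omega$-differentiability space} if almost all of $X$ is covered by countably many charts, in each of which every Lipschitz function is (invariantly) $\omega$-differentiable almost everywhere.
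\end{definition}

Suppose for the moment that the charts have finite dimension, possibly zero, and that derivatives are unique. Requiring each of the sets above to miss a neighbourhood of $x$ gives the \emph{differentiability spaces} of Cheeger \cite{Cheeger}. These are invariant $\omega$-differentiability spaces for every gauge. At the other extreme, $\omega=1$ gives the \emph{approximate} and \emph{invariant approximate differentiability spaces} of \cite{BS}.

Keith \cite{Keith} proved that for globally doubling measures approximate differentiability of Lipschitz functions implies differentiability. Bate and Speight \cite[Theorem 2.4 and Corollary 2.6]{BS} proved that porous sets in a differentiability space are null and, using \cite{MMPZ}, that the measure is pointwise doubling almost everywhere. This is a basic tool in the later structure theory; see for example \cite{Bate,CES}. A weakening of differentiability by integral averages is studied in \cite{BateWALA}, with a doubling condition among the hypotheses.

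Bate and Speight also built an approximate differentiability space which is not pointwise doubling, although it is doubling along a sequence of scales at almost every point. In \cite[Section 6]{BS} they asked whether an approximate differentiability space can be non doubling on all small scales, and whether an invariant approximate differentiability space can be non doubling at all. We know of no earlier answer to either question.

\begin{remark}
Our definition asks neither for finite dimensional charts nor for unique derivatives, because the positive results do not need them. Each of our two main examples has a single finite dimensional chart, and its derivatives are unique even as ordinary approximate derivatives. They are therefore examples in the sense of \cite{BS}.
\end{remark}

We first extend the porosity theorem to every rate. From this we obtain the main result, Theorem \ref{thm:main}: given gauges $\omega$ and $\theta$, the bound $D_2(x,r)=O(1/\theta(r))$ holds almost everywhere in every invariant $\omega$-differentiability space if and only if
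\[\int_0^1\min\{\omega(r),\theta(r)\}\,\frac{dr}{r}<\infty.\]
The case $\theta=1$ says that the rates which force pointwise doubling are exactly the Dini ones. The case $\omega=1$ shows that an invariant approximate differentiability space always satisfies $D_2(x,r)=O(\log^{1+\varepsilon}(1/r))$ almost everywhere for each $\varepsilon>0$, and that this can fail for $\varepsilon=0$. In particular the second question has a positive answer. Finally, Theorem \ref{thm:allscales} gives, for any gauge, an $\omega$-differentiability space in which $\omega(r)D_C(x,r)\to\infty$ almost everywhere for every $C>1$. So invariance cannot be dropped from the main result, and the first question also has a positive answer.

\section{Porosity in $\omega$-differentiability spaces}

For a nonempty closed set $S\subset X$, $x\in S$ and $\varepsilon>0$ let
\[P_S(x,\varepsilon)=\{y: d(y,S)>\varepsilon d(x,y)\}.\]
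The set $S$ is porous at $x$ when one of these sets accumulates at $x$.

\begin{theorem}\label{thm:porous}
Let $S$ be a nonempty closed subset of an (invariant) $\omega$-differentiability space. Then for almost every $x\in S$ and every $\varepsilon>0$, the set $P_S(x,\varepsilon)$ is (invariantly) $\omega$-thin at $x$.
\end{theorem}

As in \cite{BS}, we use functions supported in separated layers around $S$. We use uncountably many of them, which removes the need for any information about the chart.

\begin{proof}
Fix a chart $(U,\varphi)$, $\varepsilon>0$ and $C\geq1$, with $C=1$ in the non invariant case. Call a set \emph{small at $x$} if it satisfies \eqref{eq:thin} for this $C$. It is enough to prove that $P_S(x,\varepsilon)$ is small at almost every $x\in S\cap U$.

The measures in \eqref{eq:thin} are left continuous in $r$. So the upper limit of the quotient can be computed along the countable set $\mathcal R$ consisting of the positive rationals and the discontinuities of $\omega$. By Fubini's theorem, all the sets of points $x$ defined below are therefore Borel.

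If the assertion fails, there are $c>0$ and $A\subset S\cap U$ with $0<\mu(A)<\infty$ such that the upper limit for $E=P_S(x,\varepsilon)$ exceeds $c$ at every $x\in A$. For $0<\alpha<\beta$ let $A_{\alpha,\beta}$ consist of those $x\in A$ for which some $r\in\mathcal R$ with $Cr<\beta$ satisfies
\begin{equation}\label{eq:layer}
\mu\{y\in P_S(x,\varepsilon)\cap B(x,Cr): d(y,S)>\alpha\}>c\,\omega(r)\mu(B(x,r)).
\end{equation}
For fixed $\beta$ these sets increase to $A$ as $\alpha\downarrow0$. Hence we can inductively choose $\alpha_m<\beta_m$ with $\beta_{m+1}<\alpha_m/4$ so that $A'=\bigcap_m A_{\alpha_m,\beta_m}$ has positive measure.

The functions
\[\chi_m(s)=\max\{0,\min\{2s-\alpha_m,2\beta_m-s\}\}\]
are $2$-Lipschitz, have disjoint supports, and satisfy $\chi_m(s)\geq s$ on $[\alpha_m,\beta_m]$. For $T\subset\mathbb N$ define
\[f_T(y)=\sum_{m\in T}\chi_m(d(y,S)).\]
This is $2$-Lipschitz and vanishes on $S$. If $m\in T\triangle T'$, then $|f_T-f_{T'}|\geq d(\cdot,S)$ wherever $\alpha_m<d(\cdot,S)<\beta_m$. So if $T\triangle T'$ is infinite and $x\in A'$, then \eqref{eq:layer} shows that
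\begin{equation}\label{eq:separated}
\{y:|f_T(y)-f_{T'}(y)|>\varepsilon d(x,y)\}\ \text{ is not small at }x.
\end{equation}

Take an uncountable family $\mathcal T$ of subsets of $\mathbb N$ with pairwise infinite symmetric differences, and a countable dense set $\Xi\subset V^*$. For $T\in\mathcal T$ and $\xi\in\Xi$ let $A(T,\xi)$ be the set of $x\in A'$ at which
\[\{y:|f_T(y)-\xi(\varphi(y)-\varphi(x))|>\varepsilon d(x,y)/2\}\]
is small. For each $T$ these sets cover almost all of $A'$, since $f_T$ has a derivative almost everywhere and $\varphi$ is Lipschitz. Hence there is one $\xi$ such that $\mu(A(T,\xi))>0$ for uncountably many $T$. By \eqref{eq:separated} and the triangle inequality, these uncountably many sets are pairwise disjoint. This contradicts $\mu(A')<\infty$.
\end{proof}

We will apply the theorem in the following form.

\begin{corollary}\label{cor:holes}
Let $X$ be an $\omega$-differentiability space, let $K\geq1$, and let $B(z_i,r_i)$ be countably many balls with $\sum_i\mu(B(z_i,2r_i))<\infty$. Then for almost every $x$ there is no sequence of indices along which $r_i\to0$, $B(z_i,r_i)\subset B(x,Kr_i)$ and
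\begin{equation}\label{eq:holeplain}
\mu(B(z_i,r_i))\geq\omega(Kr_i)\,\mu(B(x,Kr_i)).
\end{equation}
In an invariant $\omega$-differentiability space the same holds with \eqref{eq:holeplain} replaced by
\begin{equation}\label{eq:holeinv}
\mu(B(z_i,r_i))\geq\tfrac12\mu(B(x,r_i)).
\end{equation}
\end{corollary}

\begin{proof}
By the Borel--Cantelli lemma the closed sets $S_n=X\setminus\bigcup_{i\geq n}B(z_i,2r_i)$ cover almost all of $X$. If $x\in S_n$, $i\geq n$ and $B(z_i,r_i)\subset B(x,Kr_i)$, then
\[B(z_i,r_i)\subset P_{S_n}(x,1/K)\cap B(x,Kr_i).\]
Apply Theorem \ref{thm:porous} to each nonempty $S_n$, recalling that $\omega\leq1$.
\end{proof}

\section{Doubling and the Dini condition}

\begin{theorem}\label{thm:main}
For gauges $\omega$ and $\theta$ the following are equivalent.
\begin{enumerate}
\item[(i)] The gauge $\min\{\omega,\theta\}$ is Dini.
\item[(ii)] In every invariant $\omega$-differentiability space, almost every $x$ satisfies
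\begin{equation}\label{eq:bound}
\limsup_{r\downarrow0}\,\theta(r)\frac{\mu(B(x,2r))}{\mu(B(x,r))}<\infty.
\end{equation}
\item[(iii)] In every metrically doubling $\omega$-differentiability space, almost every $x$ satisfies \eqref{eq:bound}.
\end{enumerate}
If \textup{(i)} fails, there is a compact, metrically doubling, invariant $\omega$-differentiability space, with a probability measure and a single one dimensional chart, in which \eqref{eq:bound} fails almost everywhere.
\end{theorem}

In this section we show that (i) implies (ii) and (iii). The last assertion, which gives both converses, is proved in Sections \ref{sec:space} and \ref{sec:diff}.

Call a subset $A$ of the support \emph{localised} if $G=\{y:d(y,A)<R\}$ has finite measure for some $R>0$. The support is a countable union of localised Borel sets. When $A$ is localised, we only use radii for which all the relevant balls centred in $A$ lie in $G$.

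The first step is a weak type estimate for the doubling ratio.

\begin{proposition}\label{prop:weak}
Suppose $X$ is either metrically doubling or an invariant $\omega$-differentiability space, and let $C>1$. Then almost all of $X$ is covered by countably many Borel sets $E$, for each of which there are $K,r_0>0$ with
\begin{equation}\label{eq:weak}
\mu\{x\in E:D_C(x,r)>\lambda\}\leq K/\lambda\qquad(\lambda>0,\ 0<r<r_0).
\end{equation}
\end{proposition}

The metrically doubling case is standard. In the other case, the selection of balls develops an idea sketched at the end of \cite{BS}, and the exhaustion is of the kind used to prove Nikishin's theorem on weak type inequalities.

\begin{proof}
It suffices to cover a localised Borel set $A$. Write
\[A_{r,\lambda}=\{x\in A:D_C(x,r)>\lambda\}.\]

Suppose $X$ is metrically doubling, and let $\{z_i\}$ be a maximal $r$-separated subset of $A_{r,\lambda}$. The balls $B(z_i,r)$ cover $A_{r,\lambda}$. The overlap of the balls $B(z_i,Cr)$ is at most some $N$ independent of $r$ and $\lambda$. Thus
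\[\mu(A_{r,\lambda})\leq\lambda^{-1}\sum_i\mu(B(z_i,Cr))\leq N\mu(G)/\lambda.\]

Now suppose $X$ is an invariant $\omega$-differentiability space. Call $E$ \emph{good} if it satisfies \eqref{eq:weak} for some $K$ and $r_0$. Remove from $A$ a maximal disjoint family of good subsets of positive measure; such a family is countable. We may then assume that every good subset of $A$ is null, and we must show that $A$ is null.

Given $r$ and $\lambda$, choose points
\[z_i\in A_{r,\lambda}\setminus\bigcup_{j<i}B(z_j,2Cr)\]
for as long as this set is nonempty, with $\mu(B(z_i,r/2))$ at least half the supremum of $\mu(B(z,r/2))$ over it. The balls $B(z_i,Cr)$ are disjoint, so
\begin{equation}\label{eq:cost}
\sum_i\mu(B(z_i,r))\leq\mu(G)/\lambda.
\end{equation}
If the selection does not terminate, then $\mu(B(z_i,r/2))\to0$. Each $x\in A_{r,\lambda}$ has $\mu(B(x,r/2))>0$, so in either case there is a first $i$ with $x\in B(z_i,2Cr)$. For this $i$,
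\begin{equation}\label{eq:served}
\begin{gathered}
B(z_i,r/2)\subset B(x,(4C+1)r/2),\\
\mu(B(z_i,r/2))\geq\tfrac12\mu(B(x,r/2)).
\end{gathered}
\end{equation}

For $m\geq1$ take a maximal disjoint family $\mathcal F_m$ of Borel sets $F$ such that
\[F\subset A_{r_F,\lambda_F}\quad\text{and}\quad\mu(F)>2^m/\lambda_F\]
for some $r_F<\min\{1/m,R/C\}$ and $\lambda_F>0$. This family is countable. By maximality, the part of $A$ which it leaves uncovered is good, with $K=2^m$, and so is null. Also
\[\sum_{F\in\mathcal F_m}1/\lambda_F\leq2^{-m}\mu(A).\]

Collect the balls $B(z_i,r_F/2)$ selected for all the pairs $(r_F,\lambda_F)$ with $F\in\mathcal F_m$, $m\geq1$. By \eqref{eq:cost}, the measures of their doubles sum to at most $\mu(G)\mu(A)$. For almost every $x\in A$, the collection contains balls of arbitrarily small radius satisfying \eqref{eq:served}. Corollary \ref{cor:holes}, in the form \eqref{eq:holeinv}, shows that $A$ is null.
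\end{proof}

\begin{corollary}\label{cor:dini}
Let $X$ be as in Proposition \ref{prop:weak}, let $C>1$, and let $\tau$ be a Dini gauge. Then for almost every $x$ we have $\tau(r)D_C(x,r)\leq1$ for all sufficiently small $r$.
\end{corollary}

\begin{proof}
Apply the proposition with $2C$ in place of $C$. As $\sum_k\tau(2^{-k})<\infty$, the Borel--Cantelli lemma shows that almost every $x$ satisfies $\tau(2^{-k})D_{2C}(x,2^{-k-1})\leq1$ for all large $k$. The left hand side dominates $\tau(r)D_C(x,r)$ for $2^{-k-1}\leq r\leq2^{-k}$.
\end{proof}

To finish, we remove balls at which doubling fails, as in the passage from porosity to doubling in \cite{MMPZ}. Corollary \ref{cor:dini} guarantees that these balls are still heavy enough to be detected at rate $\omega$.

\begin{proof}[Proof that \textup{(i)} implies \textup{(ii)} and \textup{(iii)}]
In both cases $X$ is an $\omega$-differentiability space to which Corollary \ref{cor:dini} applies. The gauge
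\[\tau(r)=\min\{\omega(21r),\theta(21r)\}\]
is Dini. It therefore suffices to show that a localised set $A$ is null if \eqref{eq:bound} fails at each of its points and, for some $r_0>0$,
\begin{equation}\label{eq:notlight}
\mu(B(z,r))\geq\tau(r)\mu(B(z,41r))\qquad(z\in A,\ 0<r<r_0).
\end{equation}

Fix $m\geq1$. Each $z\in A$ has a radius $r<\min\{1/m,r_0,R/41\}$ with
\begin{equation}\label{eq:light}
\mu(B(z,2r))<2^{-m}\theta(2r)\mu(B(z,4r)).
\end{equation}
By the $5r$-covering lemma there are countably many such pairs $(z_i,r_i)$ for which the balls $B(z_i,4r_i)$ are disjoint and the balls $B(z_i,20r_i)$ cover $A$. Then
\[\sum_i\mu(B(z_i,2r_i))\leq2^{-m}\mu(G).\]
Comparing \eqref{eq:notlight} with \eqref{eq:light} gives $\tau(r_i)<\theta(2r_i)\leq\theta(21r_i)$. Hence $\tau(r_i)=\omega(21r_i)$.

Every $x\in A$ lies in some $B(z_i,20r_i)$, and then
\[B(z_i,r_i)\subset B(x,21r_i)\subset B(z_i,41r_i).\]
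So \eqref{eq:notlight} gives \eqref{eq:holeplain} with $K=21$. Applying Corollary \ref{cor:holes} to the balls obtained from all $m$ together shows that $A$ is null.
\end{proof}

For Dini rates this leads to a complete description in terms of ordinary differentiability.

\begin{corollary}\label{cor:structure}
Let $\omega$ be a Dini gauge. Then $X$ is an invariant $\omega$-differentiability space with finite dimensional charts if and only if almost all of $X$ is covered by countably many compact sets $S$ such that
\begin{enumerate}
\item[(a)] $(S,d,\mu|_S)$ is a differentiability space, and
\item[(b)] for almost every $x\in S$, each $P_S(x,\varepsilon)$ is invariantly $\omega$-thin at $x$.
\end{enumerate}
The sufficiency of these conditions holds for every gauge.
\end{corollary}

\begin{proof}
Lipschitz maps from $S$ to $\mathbb R^n$ extend to $X$, so we regard functions and chart maps as defined on $X$. Given $f$, $\varphi$, $x$ and $\xi$, put
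\[u(y)=f(y)-f(x)-\xi(\varphi(y)-\varphi(x)),\]
and let $\Lambda\geq1$ be a Lipschitz constant for $u$. Let $0<\varepsilon<1$.

If $u(y)=o(d(x,y))$ as $y\to x$ in $S$, then comparison with a nearest point of $S$ gives $|u(y)|\leq(\Lambda\varepsilon+o(1))d(x,y)$ for $y\notin P_S(x,\varepsilon)$. This proves sufficiency.

For necessity, use Theorem \ref{thm:main} with $\theta=1$. We can cover almost all of $X$ by countably many compact sets $S$, each inside one chart, on which $D_2(y,r)$ is bounded uniformly for $y\in S$ and small $r$. Theorem \ref{thm:porous} gives (b).

For (a) we use Keith's argument \cite{Keith}. Suppose $f$ is $\omega$-differentiable at $x\in S$ with derivative $\xi$, and that $y\in S$ satisfies $|u(y)|>3\varepsilon\rho$, where $\rho=d(x,y)$. Then $|u|>\varepsilon d(x,\cdot)$ on
\[B(y,\varepsilon\rho/\Lambda)\subset B(x,2\rho)\subset B(y,3\rho).\]
For small $\rho$ the first ball carries a fixed proportion of the measure of the last. Such points $y$ therefore cannot accumulate at $x$, and $f|_S$ is differentiable at $x$. Uniqueness of derivatives is arranged by subdividing the chart and discarding coordinates, as in \cite[Remark 2.3]{BS}.
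\end{proof}

\section{A non doubling Laakso space}\label{sec:space}

In this section and the next, $\tau=\min\{\omega,\theta\}$ is not Dini. We use a space of the type introduced by Laakso \cite{Laakso}. Unequal weights on the branches of such spaces are used in \cite{Schioppa,EPS} to produce singular doubling measures. Here the weights degenerate, slowly enough that almost every point still lies on a light branch infinitely often.

Set $L_1=1$ and define
\[\ell_j=\eta_j^2L_j,\qquad L_{j+1}=\eta_j^2\ell_j,\qquad p_j=\min\{\eta_j^8,\ \eta_j\tau(\ell_j^3)\}.\]
The numbers $\eta_j$ are chosen in consecutive blocks, indexed by $m=2,3,\dots$. In block $m$ we take $\eta_j=2^{-m}$, and we end the block as soon as the sum of its $p_j$ reaches $1$. Each block does end, since within it $\ell_j^3$ is a geometric sequence and $\tau$ is not Dini. Thus
\begin{equation}\label{eq:parameters}
\eta_j\to0,\qquad\sum_jp_j=\infty,\qquad\sum_jp_j\eta_j<\infty.
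\end{equation}

Let $I=[0,1]$, and let $W_j$ be the set of midpoints of its dyadic subintervals of length $\ell_j$. For $i<j$ we have $W_i\subset L_j\mathbb Z\subset\ell_j\mathbb Z$, and so $\dist(W_i,W_j)\geq\ell_j/2$.

\begin{definition}
Let $M=\{0,1\}^{\mathbb N}$. Let $\nu$ be the product probability measure under which the $j$th coordinate equals $1$ with probability $p_j$, and put $\mu=\nu\times\mathcal L^1$ on $M\times I$. Define $d((a,t),(b,s))$ to be the infimum of the lengths of paths in $I$ from $t$ to $s$ which meet $W_j$ for every $j$ with $a_j\neq b_j$.
\end{definition}

Concatenation of paths shows that $d$ is a pseudometric. It is at least $|t-s|$, with equality when $a=b$. Changing the $j$th coordinate at a height in $W_j$ costs nothing. A closed subinterval of $I$ of length $\ell_j$ meets every $W_i$ with $i\geq j$, so
\begin{equation}\label{eq:tail}
d((a,s),(b,s))\leq2h\quad\text{if $a_j=b_j$ whenever $\ell_j>h$.}
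\end{equation}

\begin{remark}\label{rem:quotient}
Our space $X$ is obtained by identifying points at distance zero and pushing $\mu$ forward. As in \cite{BS}, we calculate in the product. By \eqref{eq:tail} the quotient map is continuous for the product topology, so $X$ is compact and its measure is Borel. Balls and Lipschitz functions pull back to balls and Lipschitz functions. A set of full measure in the product contains a $\sigma$-compact set of full measure, so its image has full measure in $X$.
\end{remark}

For a given point $x=(a,t)$ we write
\[\delta_j=\dist(t,W_j)\leq\ell_j/2,\qquad M(R)=\{b\in M: b_j=a_j\text{ whenever }\delta_j\geq R\}.\]

\begin{lemma}\label{lem:balls}
For every $x=(a,t)$ and $R>0$,
\begin{equation}\label{eq:balls}
B(x,R)\subset M(R)\times\{s\in I:|s-t|<R\}\subset B(x,5R).
\end{equation}
For $\kappa>0$, the number of $j$ with $\delta_j<R$ and $\ell_j>\kappa R$ is at most a constant $N(\kappa)$ depending only on $\kappa$. The space $X$ is metrically doubling.
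\end{lemma}

\begin{proof}
A path from $t$ which meets $W_j$ has length at least $\delta_j$. This gives the first inclusion. For the second, travel from $t$ to $s$ by way of both endpoints of $I\cap[t-R,t+R]$.

If $i<j$ and $\delta_i,\delta_j<R$, then $\ell_j/2\leq\dist(W_i,W_j)<2R$. So every index with $\delta_j<R$, except perhaps the first, has $\ell_j<4R$. The $\ell_j$ are distinct powers of $2$, and the bound $N(\kappa)$ follows.

Finally, divide $B(x,R)$ according to the coordinates with $\delta_j<R$ and $\ell_j>R/8$, and divide the heights into intervals of length $R/8$. This gives a bounded number of sets, each of diameter at most $3R/8$ by \eqref{eq:tail}.
\end{proof}

Call $j$ \emph{light} for $x=(a,t)$ if $a_j=1$. Call $x$ \emph{typical} if $t$ is not a dyadic rational, there are infinitely many light indices, $\delta_j\geq\ell_j^2$ for all large $j$, and
\begin{equation}\label{eq:typical}
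\delta_j\geq\eta_j\ell_j,\qquad\dist(t,L_j\mathbb Z)\geq\eta_jL_j=\ell_j/\eta_j\qquad\text{for all large light }j.
\end{equation}
The event $\delta_j<\ell_j^2$ has probability $2\ell_j$. The probability that $j$ is light and violates one of the inequalities in \eqref{eq:typical} is at most $4p_j\eta_j$. By \eqref{eq:parameters} and the two Borel--Cantelli lemmas, almost every point is typical.

At a typical point, each large light index $j$ is separated in scale from all other indices. Indeed, \eqref{eq:typical} gives
\begin{equation}\label{eq:isolated}
\delta_i\geq\delta_j/\eta_j\quad(i<j),\qquad\qquad\ell_i\leq L_{j+1}\leq\eta_j\delta_j\quad(i>j).
\end{equation}

\begin{theorem}\label{thm:nondoubling}
At every typical point, $\limsup_{r\downarrow0}\theta(r)D_2(x,r)=\infty$.
\end{theorem}

\begin{proof}
Let $j$ be large and light, let $w\in W_j$ be nearest to $t$, and put
\[H=\{b:b_i=a_i\text{ for all }i<j\}.\]
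Since $\delta_i\geq\delta_j$ for $i\leq j$, \eqref{eq:balls} gives $\mu(B(x,\delta_j))\leq2\delta_jp_j\nu(H)$.

If $b\in H$ and $|s-w|<\delta_j/2$, then $s\in I$. Changing the $j$th coordinate at height $w$ if necessary, and using \eqref{eq:tail} and \eqref{eq:isolated}, we find
\[d(x,(b,s))\leq\delta_j+2\ell_{j+1}+|s-w|<2\delta_j.\]
Thus $\mu(B(x,2\delta_j))\geq\delta_j\nu(H)$. As $\ell_j^3\leq\delta_j$, we have $p_j\leq\eta_j\theta(\delta_j)$. Therefore
\[\theta(\delta_j)D_2(x,\delta_j)\geq\frac{\theta(\delta_j)}{2p_j}\geq\frac1{2\eta_j}\to\infty.\qedhere\]
\end{proof}

\section{Invariant differentiability}\label{sec:diff}

Together with Lemma \ref{lem:balls} and Theorem \ref{thm:nondoubling}, the next result completes the proof of Theorem \ref{thm:main}.

\begin{theorem}\label{thm:invariant}
The space of Section \ref{sec:space} is an invariant $\omega$-differentiability space with the single chart map $(b,s)\mapsto s$. At almost every point, approximate derivatives with respect to this chart are unique.
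\end{theorem}

Fix a $1$-Lipschitz function $f$. By Fubini's theorem, for almost every $x=(a,t)$ the function $f(a,\cdot)$ has a derivative $\xi$ at $t$. For such $x$ put
\[u(b,s)=f(b,s)-f(x)-\xi(s-t).\]
Then $u$ is $2$-Lipschitz and $u(a,s)=o(|s-t|)$.

Let $a^j$ be $a$ with its $j$th coordinate replaced by $0$, and let $I_j(t)$ be the dyadic interval of length $L_j$ containing $t$. When $j$ is light, the branch containing $\{a^j\}\times I$ far outweighs the branch containing $x$. We therefore need control of $u$ along it as well.

\begin{lemma}\label{lem:heavy}
For almost every $x=(a,t)$,
\[\sup_{s\in I_j(t)}\frac{|u(a^j,s)|}{\delta_j+|s-t|}\to0\]
as $j\to\infty$ through the light indices.
\end{lemma}

\begin{proof}
Let $f_j(b,\cdot)$ be the piecewise affine interpolant of $f(b,\cdot)$ with nodes $I\cap L_j\mathbb Z$, and let $g_j(b,\cdot)$ be its derivative. For each $b$, the functions $g_j(b,\cdot)$ form a martingale on $I$ bounded by $1$. By orthogonality, the numbers $e_j=\int|g_{j+1}-g_j|^2\,d\mu$ have sum at most $1$.

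Let $F_j$ be the set of $(b,t)$ such that the average of $|g_{j+1}(b,\cdot)-g_j(b,\cdot)|$ over $I_j(t)$ exceeds $\eta_j^4$. The inequalities of Jensen and Chebyshev give $\mu(F_j)\leq\eta_j^{-8}e_j$. Hence
\[\mu\{(a,t):a_j=1,\ (a^j,t)\in F_j\}\leq\frac{p_j}{1-p_j}\,\mu(F_j)\leq2e_j.\]
So almost every $x$ is typical and has $(a^j,t)\notin F_j$ for all large light $j$.

For such $x$ and $j$, on $\{a^j\}\times I_j(t)$ we have $|f_{j+1}-f_j|\leq\eta_j^4L_j=L_{j+1}$ and $|f-f_{j+1}|\leq L_{j+1}$. By \eqref{eq:isolated} there is thus an affine function $A_j$ with
\[|u(a^j,s)-A_j(s)|\leq2\eta_j\delta_j\qquad(s\in I_j(t)).\]

Let $w\in W_j$ be nearest to $t$, and let $w'=w+\ell_j$. By \eqref{eq:typical} both points lie in $W_j\cap I_j(t)$. The functions $u(a^j,\cdot)$ and $u(a,\cdot)$ agree on $W_j$, so $A_j(w)=o(\delta_j)$ and $A_j(w')=o(\ell_j)$. The slope of $A_j$ therefore tends to zero. Since $|s-w|\leq\delta_j+|s-t|$, we get $A_j(s)=o(\delta_j+|s-t|)$ uniformly in $s$, and the lemma follows.
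\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:invariant}]
Fix a typical $x=(a,t)$ at which $\xi$ exists and the conclusion of Lemma \ref{lem:heavy} holds. Fix $0<\varepsilon<1$ and $C\geq1$. We verify \eqref{eq:thin} for
\[E=\{y:|u(y)|>5\varepsilon d(x,y)\}.\]
Every $\delta_j$ is positive, so the least $j$ with $\delta_j\leq R$ tends to infinity as $R\downarrow0$. All indices below are therefore as large as we wish.

\begin{claim}\label{claim:branch}
If $y=(b,s)\in E$ and $\rho=d(x,y)$ is small enough, there is a $j$ with $a_j=0$, $b_j=1$ and $\ell_j>\varepsilon\rho$.
\end{claim}

\begin{proof}
Suppose not, and note that $\rho>0$. Let $b'_j=b_j$ if $\ell_j>\varepsilon\rho$, and $b'_j=a_j$ otherwise. By \eqref{eq:tail}, $|u(y)-u(b',s)|\leq4\varepsilon\rho$.

Any $j$ with $b'_j\neq a_j$ is light and satisfies $\delta_j\leq\rho<\ell_j/\varepsilon$. For small $\rho$ it also satisfies $\eta_j<\varepsilon$. There cannot be two such indices $j<i$, since \eqref{eq:isolated} would give $\varepsilon\rho<\ell_i\leq\eta_j\rho$. So either $b'=a$, or $b'=a^j$ for one such $j$.

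In the first case $u(b',s)=o(\rho)$ by the choice of $\xi$. In the second case $|s-t|\leq\rho<\ell_j/\eta_j$, so $s\in I_j(t)$ by \eqref{eq:typical}, and $u(b',s)=o(\rho)$ by Lemma \ref{lem:heavy}. Hence $|u(y)|\leq5\varepsilon\rho$ for small $\rho$, contrary to $y\in E$.
\end{proof}

Define
\[J_R=\{j:a_j=0,\ \delta_j<R,\ \ell_j>\varepsilon R/2\}.\]
This set has at most $N(\varepsilon/2)$ elements, and the corresponding coordinates are unrestricted in $M(R)$. By Claim \ref{claim:branch} and \eqref{eq:balls}, for small $R$,
\begin{equation}\label{eq:annulus}
\mu\bigl(E\cap B(x,R)\setminus B(x,R/2)\bigr)\leq2R\,\nu(M(R))\sum_{j\in J_R}p_j.
\end{equation}

\begin{claim}\label{claim:ratio}
Let $\kappa=1/(5C)$. If $R$ is small enough and $J_R\neq\varnothing$, then $\nu(M(R))\leq2^{N(\kappa)}\nu(M(\kappa R))$.
\end{claim}

\begin{proof}
The set $M(\kappa R)$ is obtained from $M(R)$ by imposing $b_i=a_i$ for those $i$ with $\kappa R\leq\delta_i<R$. There are at most $N(\kappa)$ such indices. Since $1-p_i\geq1/2$, it suffices to show that none is light.

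Suppose that such an $i$ is light and take $j\in J_R$, so that $j\neq i$. We use \eqref{eq:isolated} at the index $i$. If $j<i$, then $\delta_j\geq\kappa R/\eta_i>R$. If $j>i$, then $\ell_j\leq\eta_iR<\varepsilon R/2$. Both contradict $j\in J_R$.
\end{proof}

Now let $r$ be small and $R=2^{-n}Cr$, where $n\geq0$. If $j\in J_R$, then $\ell_j^2\leq\delta_j<Cr$ and $\ell_j\leq1/C$, so $p_j\leq\eta_j\omega(r)$. Thus $\sum_{j\in J_R}p_j=o(\omega(r))$ uniformly in $n$. Also $M(\kappa R)\subset M(r/5)$. Summing \eqref{eq:annulus} over $n$ and using Claim \ref{claim:ratio}, we obtain
\[\mu(E\cap B(x,Cr))=o\bigl(\omega(r)\,r\,\nu(M(r/5))\bigr).\]
By \eqref{eq:balls}, $\mu(B(x,r))\geq(2r/5)\nu(M(r/5))$ for small $r$. This proves \eqref{eq:thin}.

For uniqueness, let $j$ be large and light and put $r=2\delta_j$. By \eqref{eq:isolated}, $M(5r)=M(r)$. So by \eqref{eq:balls} the set $M(r)\times\{s:r/2<|s-t|<r\}$ lies in $B(x,5r)$ and carries at least a tenth of its measure. On this set $|s-t|>d(x,(b,s))/10$. Hence no function has two different approximate derivatives at $x$.
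\end{proof}

\section{A space which is non doubling on all small scales}

We now show that, without invariance or metric doubling, no rate of differentiability restricts the growth of the measure.

\begin{theorem}\label{thm:allscales}
For every gauge $\omega$ there is a compact $\omega$-differentiability space, with a probability measure $\mu$ and a single two dimensional chart, such that for almost every $x$ and every $C>1$,
\[\lim_{r\downarrow0}\,\omega(r)\frac{\mu(B(x,Cr))}{\mu(B(x,r))}=\infty.\]
At almost every point, approximate derivatives with respect to the chart are unique.
\end{theorem}

We use the gluing scheme of \cite[Section 3]{BS} with two changes: the interval becomes a square, and the gluing sets grow by one point at a time. In two dimensions they can then approach almost every point gradually. As a result, nearly all the measure of each small ball lies near its boundary and near the sheet through its centre.

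Let $Q=[0,1]^2$. For $k\geq0$ let $\Gamma_k$ be the union of the boundaries of the dyadic subsquares of side $2^{-k}$, and put $Y_k=\Gamma_k\cap8^{-k}\mathbb Z^2$. The finite sets $Y_k$ increase strictly, and any two points of $Y_k$ are joined within $Y_k$ by steps of length $8^{-k}$. We may therefore list $Y_0$, then $Y_1\setminus Y_0$, and so on, as $z_0,z_1,\dots$, in such a way that each point of $Y_k\setminus Y_{k-1}$ is at distance $8^{-k}$ from an earlier point. Put $Z_j=\{z_0,\dots,z_j\}$.

\begin{definition}
Choose integers $N_{j+1}\geq(j+1)/\omega(16^{-j})$ for $j\geq0$. Let $M=\prod_{i\geq1}\{1,\dots,N_i\}$, let $\nu$ be the product of the uniform probability measures, and put $\mu=\nu\times\mathcal L^2$ on $M\times Q$.

For $a\neq b$ let $n(a,b)\geq0$ be the length of their common initial segment, and define
\[d((a,t),(b,s))=\min\{|t-z|+|z-s|:z\in Z_{n(a,b)}\}.\]
Also set $d((a,t),(a,s))=|t-s|$.
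\end{definition}

The triangle inequality follows from $d\geq|t-s|$ and $n(a,c)\geq\min\{n(a,b),n(b,c)\}$. We have $d\leq|t-s|+2\dist(t,Z_{n(a,b)})$, and $\dist(\cdot,Z_j)\to0$ uniformly on $Q$. So the quotient map is continuous and Remark \ref{rem:quotient} applies again.

The set of $t\in Q$ with $\dist(t,\Gamma_k)<4^{-k}$ has area at most $4\cdot2^{-k}$. Thus almost every $t$ lies in no $\Gamma_k$ and has $\dist(t,\Gamma_k)\geq4^{-k}$ for all large $k$. Fix $x=(a,t)$ with such a $t$, and put $\rho_j=\dist(t,Z_j)>0$.

If $j$ is large and $z_j\in Y_k\setminus Y_{k-1}$, then $k\leq j$, $\rho_j\geq4^{-k}$ and $\rho_j\leq\rho_{j-1}\leq\rho_j+8^{-k}$. Consequently
\begin{equation}\label{eq:gradual}
\rho_j\geq4^{-j}\ \text{ for large }j,\qquad\rho_{j-1}/\rho_j\to1.
\end{equation}

\begin{lemma}\label{lem:concentration}
Fix $0<\varepsilon<1/8$. For $r>0$ let $j$ be the least index with $\rho_j<(1-\varepsilon)r$. Let $G_r$ be the set of $y\in B(x,r)$ for which some $z\in Z_j$ satisfies
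\[(1-2\varepsilon)r<|z-t|<r\qquad\text{and}\qquad d(y,(a,z))<2\varepsilon r.\]
Then $\mu(B(x,r)\setminus G_r)=o\bigl(\omega(r^2)\mu(B(x,r))\bigr)$ as $r\downarrow0$.
\end{lemma}

\begin{proof}
As $r\downarrow0$ we have $j\to\infty$. Since $\rho_{j-1}\geq(1-\varepsilon)r$, \eqref{eq:gradual} gives $\rho_j>(1-2\varepsilon)r$ for small $r$. Write $\nu_j=1/(N_1\cdots N_j)$.

Suppose $y=(b,s)\in B(x,r)$ and $b$ differs from $a$ in one of the first $j+1$ coordinates. There is then a $z\in Z_{n(a,b)}\subset Z_j$ with $|t-z|+|z-s|<r$. As $|t-z|\geq\rho_j$, we get $d(y,(a,z))=|s-z|<2\varepsilon r$, and so $y\in G_r$. Hence
\[\mu(B(x,r)\setminus G_r)\leq\pi r^2\nu_{j+1}.\]

Next let $z\in Z_j$ be nearest to $t$. If $b$ agrees with $a$ in the first $j$ coordinates and $s\in Q$ has $|s-z|<\varepsilon r$, then $(b,s)\in B(x,r)$. At least a quarter of a small disc centred at $z$ lies in $Q$, so
\[\mu(B(x,r))\geq\tfrac14\pi\varepsilon^2r^2\nu_j.\]
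The quotient of these two bounds is $4/(\varepsilon^2N_{j+1})$. Since $16^{-j}\leq\rho_j^2<r^2$, it is at most $4\omega(r^2)/(\varepsilon^2(j+1))$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:allscales}]
Every $y\in G_r$ satisfies
\[d(x,y)>(1-4\varepsilon)r>r/2.\]
Given $C>1$, choose $\varepsilon$ with $(1-4\varepsilon)C\geq1$. Then $B(x,r)\subset B(x,Cr)\setminus G_{Cr}$. Since $\omega(C^2r^2)\leq\omega(r)$ for small $r$, Lemma \ref{lem:concentration} gives $\omega(r)D_C(x,r)\to\infty$.

The chart map is $(b,s)\mapsto s$. Let $f$ be $1$-Lipschitz. By the theorems of Rademacher and Fubini, for almost every $x=(a,t)$ the function $f(a,\cdot)$ is differentiable at $t$, with gradient $\xi$ say. The function
\[u(b,s)=f(b,s)-f(x)-\xi\cdot(s-t)\]
is $2$-Lipschitz, and $u(a,z)=o(|z-t|)$. For small $r$ and $y\in G_r$, with $z$ as in the definition of $G_r$, we have
\[|u(y)|\leq|u(a,z)|+4\varepsilon r\leq5\varepsilon r\leq10\varepsilon d(x,y).\]
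By Lemma \ref{lem:concentration}, $\{y:|u(y)|>10\varepsilon d(x,y)\}$ is $\omega$-thin at $x$. As $\varepsilon$ is arbitrary, $f$ is $\omega$-differentiable at $x$.

It remains to prove uniqueness. For almost every $t$ the sequence $2^kt$ is dense modulo $\mathbb Z^2$, by ergodicity of the doubling map. Let $k\to\infty$ along a sequence on which $2^kt\to(1/4,1/2)$ modulo $\mathbb Z^2$, and put
\[r=\frac{2^{-k}}{4(1-2\varepsilon)}<\frac{2^{-k}}3.\]
One vertical line of $\Gamma_k$ lies to the left of $t$ at distance $(1-2\varepsilon+o(1))r$. For large $k$, every other line of $\Gamma_k$ is at distance greater than $r$. Also $\dist(t,Y_k)<(1-\varepsilon)r$, so the set $Z_j$ in Lemma \ref{lem:concentration} is contained in $Y_k$. The points $z$ in the definition of $G_r$ therefore lie on that vertical line. Since $|s-t|<r$ for $(b,s)\in G_r$, it follows that
\[t_1-s_1\geq(1-5\varepsilon)r,\qquad|t_2-s_2|\leq\sqrt{10\varepsilon}\,r\qquad((b,s)\in G_r).\]

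Let $v\in\mathbb R^2$ with $v_1\neq0$. If $\varepsilon$ is small enough, then $|v\cdot(s-t)|>|v_1|\,d(x,(b,s))/2$ on $G_r$, while $\mu(G_r)/\mu(B(x,r))\to1$. So $v$ is not the difference of two approximate derivatives of a function at $x$. Exchanging the coordinates deals with $v_2\neq0$.
\end{proof}

\section{Further discussion}

For no gauge can Theorem \ref{thm:porous} be improved to say that porous sets are null, even when $\mu$ has full support. Take $X=[0,1]\times(\{0\}\cup\{2^{-n}:n\geq1\})$ in the plane. Give the bottom segment length measure, and give the $n$th segment $2^{-n}\omega(4^{-n})$ times length measure. If $x$ lies in the bottom segment, the other segments contribute at most $4C^2r^2\omega(C^2r^2)$ to $\mu(B(x,Cr))$. By Corollary \ref{cor:structure}, $X$ is an invariant $\omega$-differentiability space. The bottom segment is porous and has positive measure, so by \cite{BS} $X$ is not a differentiability space. Thus the hypothesis from which we deduce doubling is strictly weaker than that of \cite{BS}, and the decomposition in Corollary \ref{cor:structure} is needed.

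Separability of $V^*$ in the definition of a chart cannot be weakened to separability of $V$. Every separable metric space embeds isometrically in its Lipschitz-free space, which is separable, and every Lipschitz function is a continuous affine function of this embedding.

We have not settled two related points. One is whether the finite dimensionality of the charts in Corollary \ref{cor:structure} can be deduced rather than assumed. The other is whether, for a Dini gauge, requiring \eqref{eq:thin} for just one enlargement factor $C>1$, however close to $1$, already forces pointwise doubling. Theorem \ref{thm:allscales} shows that $C=1$ does not.

\end{document}
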